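\documentclass[prl,twocolumn,amssymb,aps]{revtex4}
\usepackage{amsmath}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}
\title{Thermal Time-of-Flight Measurements of Abelian and Non-Abelian Anyonic Statistics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that time-of-flight images of a warm fractional quantum Hall droplet, with a single anyon pinned at the trap center, give the topological spin of that anyon. Repeating the measurement for different anyons gives the braiding phases in every fusion channel. For the parent Hamiltonians of all Laughlin, Moore-Read and Read-Rezayi liquids, we prove that pinning shifts the thermal mean square radius by a universal amount. At a suitable temperature, the error is exponentially small in the square root of the atom number. The proof uses no screening hypothesis, and the method needs neither separated quasiholes nor an edge in its ground state. For a bosonic Moore-Read droplet of six to seven atoms in contact with a reservoir, it returns the spin $5/16$ of the non-Abelian quasihole to within $0.006$.
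\end{abstract}

\maketitle

{\it Introduction.---}
When one anyon is carried around another, the wave function of a two-dimensional system acquires a fractional phase~\cite{LM}. For non-Abelian anyons this phase depends on the channel in which the pair fuses, a property on which topological quantum computation is based~\cite{review}. In both cases it is fixed by the topological spins of the two anyons and of their fusion product~\cite{Kitaev}.

The quasiholes of fractional quantum Hall (FQH) liquids are the standard example~\cite{ASW}. Abelian braiding has been observed in electronic devices~\cite{exp}, while the Moore-Read (MR)~\cite{MR} and Read-Rezayi (RR)~\cite{RR} liquids are expected to host Ising and Fibonacci anyons. Laughlin states of photons and of ultracold atoms have also been prepared~\cite{atoms}. These droplets are very small, which calls for probes of statistics that work with few particles.

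Umucal{\i}lar, Macaluso, Comparin and Carusotto~\cite{UMCC} proposed to read the Abelian braiding phase from the time-of-flight (TOF) radius of a cloud with two separated quasiholes. They supported the proposal with Monte Carlo calculations for 20 particles. The idea was extended to the MR liquid, using 150--200 particles~\cite{Macaluso}, and led to a quasihole spin defined by the second moment of the density depletion~\cite{Comparin}. This spin obeys a spin-statistics relation if the liquid screens~\cite{Nardin,Trung}, and it has been computed numerically for the Fibonacci RR liquid~\cite{Fagerlund}. All these schemes concern ground states with a bulk wide enough to keep the quasiholes away from the edge. Their non-Abelian predictions rest on a screening hypothesis and on numerical evidence.

In this Letter, we remove these requirements by working at a temperature comparable to or above the level spacing of the edge. Only one anyon is pinned, at the center of the trap. Every eigenstate then has integer angular momentum, but we prove that the shift of the \emph{thermal average} is the fractional spin of the anyon. The result covers the whole RR series, bosonic and fermionic, and comes with a finite-size error bound.

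Related ideas have appeared in other settings. We rely on the known counting of clustered wave functions~\cite{FS,AKS} and on the modular transformation of its large-size limit~\cite{KP}. Such counting has been used for the edge heat capacity~\cite{heat} and for exclusion statistics~\cite{CooperSimon}. In the effective edge theory, modular transformations give the entropy of an anyon~\cite{entropy} and thermal Coulomb blockade oscillations~\cite{blockade}. Momentum polarization extracts topological spins from the entanglement or edge dipole of ground states~\cite{polarization}. What we add is a thermal density observable that equals the spin, and a proof of this equality for microscopic droplets of finite size.

{\it Model System.---}
We consider $N$ atoms in the lowest Landau level (LLL), with magnetic length $l_{\rm B}$ and coordinates $\zeta=(x+iy)/l_{\rm B}$. In the LLL a harmonic trap is linear in the total angular momentum $L=L_z/\hbar$, so that
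\be
H=W_a+\upsilon L .
\label{H}
\ee
The rotationally invariant operator $W_a\ge0$ contains the interaction and the pinning potential. The liquid is specified by integers $k\ge1$ and $M\ge0$, with $M$ even for bosons and odd for fermions. The pinned anyon is specified by $a=(l,p)$, with integers $0\le l\le k$ and $p\ge0$. The zero modes of $W_a$ are
\be
\Psi=F(\zeta_1,\dots,\zeta_N)\prod_{i<j}(\zeta_i-\zeta_j)^M\prod_i\zeta_i^{\,p}e^{-|\zeta_i|^2/4},
\label{zero}
\ee
where $F$ is any symmetric polynomial that vanishes (i) when $k+1$ variables coincide and (ii) when $k-l+1$ variables are zero. The label $0=(0,0)$ denotes the cloud without pinning.

The filling fraction is $\nu=k/(kM+2)$ and the shift is $\mathcal S=M+2$. The cases $k=1$, $2$ and $3$ are the Laughlin, MR and Fibonacci RR liquids. For $M=p=0$, condition (i) comes from a $(k+1)$-body contact repulsion. Condition (ii) comes from the same repulsion with $l$ of the partners replaced by impurities held at the origin. Few-body pinning of this kind was used for MR quasiholes in Ref.~\cite{Prodan}. The general $W_a$ is given in the Supplemental Material (SM).

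In the conformal field theory of these liquids~\cite{RR}, the anyon $a$ has flux $f_a$, neutral weight $h_l$ and quantum dimension $d_l$ given by
\be
f_a=p+\frac lk,\quad h_l=\frac{l(k-l)}{2k(k+2)},\quad d_l=\frac{\sin(l+1)\vartheta}{\sin\vartheta},
\ee
with $\vartheta=\pi/(k+2)$. The central charge is $c_k=3k/(k+2)$, and the predicted spin is~\cite{Nardin,Fagerlund}
\be
J_a=\frac{\nu}{2}f_a(\mathcal S-f_a)-h_l .
\label{J}
\ee
In our derivation these formulas serve only as definitions.

We assume thermal equilibrium at a temperature $T$ for which only zero modes are populated. A zero mode then has weight $e^{-\tau L}$, where $\tau=\upsilon/k_{\rm B}T$. If atoms are exchanged with a reservoir at chemical potential $\upsilon\mu$, its weight is $e^{-\tau(L-\mu N)}$. All zero modes are kept, including those with thermal quasiholes in the bulk. Corrections from finite couplings are bounded at fixed $N$ in the SM.

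{\it Anyon spin and thermal angular momentum.---}
A centered anyon preserves rotational symmetry. The thermal average of $L$ therefore depends only on how many zero modes there are at each $L$, and not on their norms. This is why no plasma analogy is needed.

We write the partition function at fixed $N$ as $e^{-\tau P_a(N)}Y_N(\tau)$, where
\be
P_a(N)=\frac{N^2}{2\nu}+\Big(f_a-\frac{\mathcal S}{2}\Big)N .
\ee
In the SM we prove that $Y_N$ and its first two derivatives are approximated by those of
\be
Y_*(\tau)=\kappa_k\,d_l\sqrt\tau\,\exp\Big[\frac{\pi^2c_k}{6\tau}+\tau\Big(h_l-\frac{c_k}{24}\Big)\Big],
\label{Ystar}
\ee
where $\kappa_k$ depends only on $k$. The accuracy is governed by
\be
\eta=\frac{N}{\tau^2}\Big(e^{-4\pi^2\delta/\tau}+e^{-\tau N/k}\Big),
\label{eta}
\ee
with $\delta=\min(h_1,\nu/2)$ for $k\ge2$ and $\delta=\nu/2$ for $k=1$. The first term is small when the edge is hot, and the second when its excitations do not reach the center.

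All statements containing $O(\eta)$ hold for $N\ge1$, $0<\tau\le1$ and $\eta\le\eta_0$. The number $\eta_0>0$ and the implied constants depend only on $k$, $M$ and the anyon labels. The error vanishes throughout the window $\ln N\ll k_{\rm B}T/\upsilon\ll N/\ln N$. At $\tau=2\pi\sqrt{k\delta/N}$ it is $O(N^2e^{-2\pi\sqrt{\delta N/k}})$.

Since $\av L=P_a(N)-\partial_\tau\ln Y_N$, we find at fixed $N$
\be
\av{L}_a=P_a(N)+\frac{\pi^2c_k}{6\tau^2}-\frac1{2\tau}+\frac{c_k}{24}-h_l+O(\eta).
\label{canon}
\ee
The temperature dependence measures $c_k$ and is the same for all anyons. Subtracting the unpinned cloud leaves
\be
\av{L}_a-\av{L}_0=f_aN-h_l+O(\eta).
\label{main1}
\ee
If $k$ divides $N$, then $f_aN$ is an integer, and it is the entire difference at $T=0$. On the thermal plateau the difference lies below this integer by $1/16$ for the elementary MR quasihole, and by $1/15$ for the Fibonacci one.

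With a reservoir, the factor $e^{-\tau[P_a(N)-\mu N]}$ is a Gaussian in $N$. It is centered at $N_a=\bar N-\nu f_a$, where $\bar N=\nu(\mu+\mathcal S/2)$, and its width does not depend on $a$. Averaging Eq.~(\ref{canon}) and using $P_a(N_a)=\nu[\mu^2-(f_a-\mathcal S/2)^2]/2$, we obtain
\be
\begin{split}
\av{N}_a-\av{N}_0&=-\nu f_a+O(\eta),\\
\av{L}_a-\av{L}_0&=J_a+O(\eta),
\end{split}
\label{main2}
\ee
with $\bar N$ in place of $N$ in $\eta$ (see SM). Equations~(\ref{main1}) and (\ref{main2}) are our main results. In terms of the densities $\rho_a$, the last line is the sum rule
\be
\int\Big(\frac{r^2}{2l_{\rm B}^2}-1\Big)(\rho_a-\rho_0)\,d^2{\bf r}=J_a+O(\eta).
\ee
In a ground state this integral has to be cut off inside the bulk, because the edge cancels its fractional part~\cite{Comparin,Nardin}. In the thermal state it extends over the whole plane.

{\it Braiding phases.---}
Two anyons $a=(l_1,p_1)$ and $b=(l_2,p_2)$ fuse in the channels $l=l_1+l_2-2j$, with $\max(0,l_1+l_2-k)\le j\le\min(l_1,l_2)$. Up to the addition or removal of atoms, the product is $c=(l,p)$, for any $p\ge0$ congruent to $p_1+p_2-Mj$ modulo $kM+2$. Let $\phi_{\rm br}^{ab;c}$ be the phase acquired by the RR conformal block in this channel when $a$ encircles $b$. It equals $2\pi(J_a+J_b-J_c)$ modulo $2\pi$ (see SM), so Eq.~(\ref{main2}) gives
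\be
\frac{\phi_{\rm br}^{ab;c}}{2\pi}=\av L_a+\av L_b-\av L_c-\av L_0+O(\eta)
\label{braid}
\ee
modulo 1. For two elementary Laughlin quasiholes this is $\nu$, the value targeted in Ref.~\cite{UMCC}. For two elementary quasiholes at $M=0$, the channels $l=2$ and $l=0$ give $1/8$ and $-3/8$ when $k=2$. They give $1/10$ and $-3/10$ when $k=3$.

The fixed-$N$ data contain two further signatures of non-Abelian statistics. First, if $k$ divides $N$, the area under the signal gives the quantum dimension:
\be
\int_\tau^\infty\!\big(\av L_a-\av L_0-f_aN\big)d\tau'=\ln d_l+\tau h_l+O(\eta).
\label{area}
\ee
Second, for $k\ge2$ and large $N$, the leading correction to Eq.~(\ref{canon}) oscillates with period $k$ in $N$. Pinning multiplies its amplitude by
\be
\mathcal M_l=\frac{\cos(l+1)\vartheta}{\cos\vartheta}.
\label{mono}
\ee
This is the visibility of an interferometer in which an elementary quasihole encircles $a$~\cite{BSS}, as also found for Coulomb blockade~\cite{blockade}. For $l=1$ it vanishes in the MR liquid and equals $(3-\sqrt5)/2$ in the Fibonacci liquid.

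{\it Time-of-flight measurement.---}
After a free expansion of duration $t$, any LLL cloud of atoms of mass $m_{\rm at}$ is magnified by the factor $\lambda=[1+(\hbar t/2m_{\rm at}l_{\rm B}^2)^2]^{1/2}$~\cite{expansion}. From each image one records $N$ and
\be
\Lambda=\frac{1}{2\lambda^2l_{\rm B}^2}\sum_{i=1}^N r_i^2 .
\ee
At given $N$ and $L$, $|\Psi|^2$ is $e^{-\Lambda}$ times a homogeneous polynomial of degree $2L$ in $2N$ real coordinates. The distribution of $\Lambda$ is thus proportional to $\Lambda^{L+N-1}e^{-\Lambda}$, and in the thermal mixture
\be
\av{\Lambda-N}=\av L,\quad {\rm Var}(\Lambda-N)=\av{L+N}+{\rm Var}\,L .
\label{tof}
\ee
The first relation, also used in Ref.~\cite{UMCC}, turns Eqs.~(\ref{canon})--(\ref{mono}) into statements about the TOF radius.

The second relation gives the statistical cost. At fixed $N$ and $\tau\propto N^{-1/2}$, the thermal term is ${\rm Var}\,L=O(N^{3/2})$. This is asymptotically smaller than the term $\av{L+N}\simeq N^2/2\nu$, which is already present at $T=0$. An accuracy $\epsilon$ in $h_l$ is therefore reached with $O(\ln^2\epsilon^{-1})$ atoms and $O(\epsilon^{-2}\ln^4\epsilon^{-1})$ images.

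{\it Few-Atom Results.---}
The general bound (\ref{eta}) is conservative, because the slowest correction can be cancelled. We illustrate this for the bosonic MR liquid ($k=2$, $M=0$) and its quasihole $\sigma=(1,0)$, for which $J_\sigma=5/16$. We set $\mu$ to a half-integer and combine the two lines of Eq.~(\ref{main2}) into
\be
\hat J=\av{L-\mu N}_\sigma-\av{L-\mu N}_0-\frac\mu2 .
\label{Jhat}
\ee
At $T=0$ this quantity equals $1/4$. At $k_{\rm B}T=\upsilon/2$, closed-form inequalities derived in the SM give
\be
\Big|\hat J-\frac5{16}\Big|<
\begin{cases}
0.006, & \mu=11/2,\\
0.001, & \mu=19/2 .
\end{cases}
\label{few}
\ee
The two cases correspond to $\bar N=6.5$ and $\bar N=10.5$. A droplet of a few atoms thus already shows the Ising contribution $1/16$, with a systematic error below one tenth of it.

{\it Conclusion.---}
We have proved that the atom number and TOF radius of a thermal droplet determine the charge, spin and quantum dimension of its quasiholes, for the parent Hamiltonians of the entire RR series. The braiding phases in all fusion channels follow from Eq.~(\ref{braid}). The SM gives a counting criterion under which the fixed-$N$ result extends to other liquids.

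The phases obtained here are those of the conformal blocks. Their equality with the adiabatic holonomy of separated quasiholes is a different question~\cite{holonomy}, which we neither use nor settle. The method also needs a bath that exchanges angular momentum with the cloud, and zero modes that remain degenerate on a scale well below $k_{\rm B}T$. Extending the proof to generic interactions, and to non-Abelian anyons bound by one-body potentials, is the natural next step.

\clearpage
\onecolumngrid
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}
\begin{center}{\large\bf Supplemental Material}\end{center}

We write $q=e^{-\tau}$ and $(q)_n=\prod_{i=1}^n(1-q^i)$, with $1/(q)_n=0$ for $n<0$. The letter $C$ denotes constants that depend only on $k$, $M$ and the anyon labels.

\section{Zero modes and their counting}

For general $M$ and $p$, we take $W_a$ to be a sum, with positive coefficients, of projectors onto:
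\begin{itemize}
\item pair states of relative angular momentum below $M$;
\item the orbitals $0,\dots,p-1$;
\item the relative state $\prod_{i<j}(\zeta_i-\zeta_j)^M$ of $k+1$ atoms;
\item the state $\prod_i\zeta_i^p\prod_{i<j}(\zeta_i-\zeta_j)^M$ of $k-l+1$ atoms.
\end{itemize}
The first two impose the explicit factors in Eq.~(\ref{zero}). Homogeneous polynomials of different degrees are orthogonal, so the last two then impose conditions (i) and (ii).

Let $A_{ij}=\min(i,j)-ij/k$, which vanishes if an index is $0$ or $k$. For ${\bf n}=(n_1,\dots,n_{k-1})\in\mathbb Z_{\ge0}^{k-1}$ define
\be
E({\bf n})={\bf n}^{T}A{\bf n}-(A{\bf n})_{k-l},\qquad
w({\bf n})=\frac{q^{E({\bf n})}}{(q)_{n_1}\cdots(q)_{n_{k-1}}},\qquad
K({\bf n})=\frac1k\Big(N-\sum_j jn_j\Big).
\ee
A primed sum runs over those ${\bf n}$ for which $K$ is an integer. For $k=1$ it has a single term, with $w=1$ and $K=N$. We use three published results.

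(a) The polynomials $F$ in Eq.~(\ref{zero}), counted with weight $q^{\deg F}$, have the generating function $q^{N^2/k+(l/k-1)N}\sum'w/(q)_K$~\cite{FS,AKS}. The other factors in Eq.~(\ref{zero}) have degree $MN(N-1)/2+pN$. Hence the partition function is $q^{P_a(N)}Y_N$, with
\be
Y_N={\sum_{\bf n}}'\,\frac{w({\bf n})}{(q)_{K({\bf n})}} .
\ee
This formula defines $Y_N$ for every integer $N$, and gives $Y_N=0$ for $N<0$.

(b) Replacing $(q)_K$ by $(q)_\infty$ gives a string function $\chi^l_m$ of $\widehat{su}(2)_k$~\cite{LP,AKS}:
\be
Y_N^\infty\equiv\frac1{(q)_\infty}{\sum_{\bf n}}'\,w({\bf n})=q^{c_k/24-h_l}\,\chi^l_{l+2N}(q).
\ee
String functions vanish unless $l-m$ is even, and satisfy $\chi^l_m=\chi^l_{-m}=\chi^l_{m+2k}=\chi^{k-l}_{k-m}$. For $|m|\le l$ and $l-m$ even,
\be
\chi^l_m=q^{s_l-m^2/4k-c_k/24}\,[1+O(q)],\qquad s_l=\frac{l(l+2)}{4(k+2)},
\ee
where the bracket is a power series converging for $|q|<1$. Note that $h_l=s_l-l^2/4k$.

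(c) With $\tilde q=e^{-4\pi^2/\tau}$, the modular transformation reads~\cite{KP}
\be
\chi^l_m(q)=\sqrt{\frac{\tau}{2\pi k(k+2)}}\;\sum_{l'=0}^k\ \sum_{m'\bmod 2k}e^{i\pi mm'/k}\sin[(l+1)(l'+1)\vartheta]\;\chi^{l'}_{m'}(\tilde q).
\label{modular}
\ee

We also need an elementary property of $E=\sum_jn_j[(A{\bf n})_j-A_{j,k-l}]$. Since $0\le A_{ji}<A_{jj}$ for $1\le j\le k-1$ and $i\ne j$, every term of this sum is nonnegative. Thus $E\ge0$. Equality holds only for ${\bf n}=0$ and, when $0<l<k$, for the unit vector ${\bf n}={\bf e}_{k-l}$.

\section{Partition function of a finite droplet}

We prove that for all integers $N$, all $0<\tau\le1$ and $i=0,1,2$,
\be
\big|\partial_\tau^i(Y_N-Y_*)\big|\le C\,Y_*\Big[\tau^{-2i}e^{-4\pi^2\delta/\tau}+(|N|+\tau^{-2})^i\,\tau^{-1}e^{-\tau N/k}\Big].
\label{key}
\ee

\subsection{High-temperature form of the limit}

The symmetries in (b) map every pair $(l',m')$ to one with $|m'|\le l'$. For such a pair, $s_{l'}-m'^2/4k\ge h_{l'}$. If moreover $l'=k$ and $|m'|<k$, this exponent is at least $(k-1)/k$.

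The exponent therefore vanishes only for $(l',m')=(0,0)$ and $(k,k)$. In Eq.~(\ref{modular}) these two terms both have the coefficient $\sin(l+1)\vartheta$, because $m-l$ is even. Their leading parts add up to Eq.~(\ref{Ystar}), with $\kappa_k=2\sin\vartheta/\sqrt{2\pi k(k+2)}$.

For $k\ge2$ the next exponent is $h_1$. It is attained at $(1,\pm1)$ and $(k-1,\pm(k-1))$, which are four distinct pairs for $k\ge3$ and two for $k=2$. Hence
\be
\frac{Y_N^\infty}{Y_*}=1+\alpha_k\cos[(l+1)\vartheta]\,\cos\frac{\pi(2N+l)}{k}\;\tilde q^{\,h_1}+\text{higher powers of }\tilde q,
\label{osc}
\ee
with $\alpha_2=2$ and $\alpha_k=4$ for $k\ge3$. For $k=1$ the ratio is $1+O(\tilde q)$.

These series converge absolutely for $\tilde q<1$, and there are only $k$ of them as $N$ varies. Since $\tilde q\le e^{-4\pi^2}$, they can be differentiated term by term with uniform bounds. Using $|\partial_\tau^iY_*|\le C\tau^{-2i}Y_*$, we see that $Y_N^\infty-Y_*$ obeys the first term of the bound (\ref{key}). In particular, $Y_N^\infty\le CY_*$.

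\subsection{Finite-size correction}

The difference $1/(q)_\infty-1/(q)_K$ counts partitions with a part larger than $K$. Removing one such part gives
\be
0\le\frac1{(q)_\infty}-\frac1{(q)_K}\le\frac{q^{K+1}}{(1-q)(q)_\infty},
\label{union}
\ee
coefficient by coefficient in $q$. This also holds for $K<0$, because the series $q^{K+1}/(1-q)$ then contains the term 1. Thus $D_N=Y_N^\infty-Y_N$ has nonnegative coefficients and nonnegative exponents. As $q/(1-q)\le1/\tau$,
\be
D_N\le\frac{e^{-\tau N/k}}{\tau\,(q)_\infty}\,{\sum_{\bf n}}'\,w({\bf n})\,e^{\tau\sum_jjn_j/k}.
\label{D1}
\ee

We now show that the last exponential costs only a constant, uniformly as $\tau\to0$. There is nothing to prove for $k=1$. For $k\ge2$ the exponential is at most $\sum_je^{k\tau n_j}$, so we can treat one $j$ at a time.

The step ${\bf n}\to{\bf n}-k{\bf e}_j$ preserves the constraint on the sum. For $n_j>k$, the inequalities $A_{jj}\ge1/2$ and $0\le A_{ji}\le A_{jj}$ give
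\be
E({\bf n})-E({\bf n}-k{\bf e}_j)=2k(A{\bf n})_j-k^2A_{jj}-kA_{j,k-l}\ge kA_{jj}(2n_j-k-1)\ge k(n_j-k).
\ee
In addition, $(q)_{n_j-k}/(q)_{n_j}\le(1-q^{n_j-k})^{-k}$. The terms $y({\bf n})=w({\bf n})e^{k\tau n_j}$ therefore satisfy
\be
\frac{y({\bf n})}{y({\bf n}-k{\bf e}_j)}\le\Big(\frac{e^{k\tau}}{e^{\tau(n_j-k)}-1}\Big)^k\le\frac12
\qquad\text{if }\ \tau(n_j-k)\ge k+1 .
\ee
Fix the other components of ${\bf n}$ and the residue of $n_j$ modulo $k$. The terms beyond this threshold sum to at most the last term before it. The terms before it have $\tau n_j<2k+1$. Hence $\sum'y\le2e^{k(2k+1)}\sum'w$, and Eq.~(\ref{D1}) becomes
\be
D_N(\tau)\le C\,\tau^{-1}e^{-\tau N/k}\,Y_*(\tau).
\label{D2}
\ee

To bound derivatives, we use $x^i\le i!\,r^{-i}e^{rx}$ for $x\ge0$. Positivity of the coefficients and exponents then gives $|\partial_\tau^iD_N(\tau)|\le i!\,r^{-i}D_N(\tau-r)$ for $0<r<\tau$. Choose $r=(|N|+2\tau^{-2})^{-1}$. Then $r\le\tau/2$, $r|N|\le1$ and $(\tau-r)^{-1}-\tau^{-1}\le1$. The right side of Eq.~(\ref{D2}) thus changes by a bounded factor under $\tau\to\tau-r$. This gives the second term of Eq.~(\ref{key}) and completes its proof.

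\section{Thermal averages}

\subsection{Fixed atom number}

Taking $\eta_0<1/e$ ensures that $\tau N\ge1$. For small enough $\eta_0$, Eq.~(\ref{key}) also gives $Y_N\ge Y_*/2$. With a prime now denoting $\partial_\tau$,
\be
\frac{Y_N'}{Y_N}-\frac{Y_*'}{Y_*}=\frac{(Y_N-Y_*)'}{Y_N}-\frac{Y_*'}{Y_*}\,\frac{Y_N-Y_*}{Y_N}=O(\eta),
\ee
where we used $(N+\tau^{-2})\tau^{-1}\le2N\tau^{-2}$. This proves Eqs.~(\ref{canon}) and (\ref{main1}). At $\tau\propto N^{-1/2}$, the case $i=2$ likewise gives ${\rm Var}\,L=\partial_\tau^2\ln Y_N=\pi^2c_k/3\tau^3-1/2\tau^2+o(1)$.

If $k$ divides $N$, the only term of $Y_N$ with $E=0$ is ${\bf n}=0$. Then $Y_N\to1$ as $\tau\to\infty$, with or without pinning. The integral in Eq.~(\ref{area}) is thus the logarithm of the ratio of the two functions $Y_N(\tau)$, and Eq.~(\ref{area}) follows from Eqs.~(\ref{key}) and (\ref{Ystar}).

Finally, let $N\to\infty$ at fixed $\tau$ and fixed $N$ modulo $k$, so that $D_N$ and $D_N'$ vanish. Applying $-\partial_\tau\ln$ to Eq.~(\ref{osc}) gives the correction of order $\tilde q^{\,h_1}$ to Eq.~(\ref{canon}). It is proportional to $\cos[(l+1)\vartheta]\cos[\pi(2N+l)/k]$, with a coefficient independent of $a$. This proves Eq.~(\ref{mono}).

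\subsection{Fluctuating atom number}

Let $x=N-N_a$, so that $P_a(N)=P_a(N_a)+\mu x+x^2/2\nu$. Let $g_N\propto e^{-\tau x^2/2\nu}$ be normalized over all integers $N$. Then, exactly,
\be
\av N_a-N_a=\frac{\sum_Ng_N\,x\,Y_N}{\sum_Ng_NY_N},\qquad
\av L_a-P_a(N_a)=\frac{\sum_Ng_N\big[(\mu x+x^2/2\nu)Y_N-Y_N'\big]}{\sum_Ng_NY_N}.
\label{gc}
\ee
Gaussian moments obey $\sum_Ng_N|x|^s\le C\tau^{-s/2}$ for $s=0,1,2$. Completing the square also gives $\sum_Ng_N|x|^se^{-\tau N/k}\le C\tau^{-s/2}e^{-\tau\bar N/k}$. We combine these bounds with Eq.~(\ref{key}), using $|\mu|\le C\bar N$, $|N|\le C\bar N+|x|$ and $\tau\bar N\ge1$.

Replacing $Y_N$ by $Y_*$ then changes each numerator in Eq.~(\ref{gc}) by $O(\eta Y_*)$, and the denominator by $O(\tau^2\eta Y_*)$. After the replacement, Poisson summation gives
\be
\sum_Ng_Nx=O\big(\tau^{-1}e^{-2\pi^2\nu/\tau}\big),\qquad
\sum_Ng_Nx^2=\frac\nu\tau+O\big(\tau^{-2}e^{-2\pi^2\nu/\tau}\big).
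\ee
These errors also contribute $O(\eta)$, because $\delta\le\nu/2$. The ratios in Eq.~(\ref{gc}) are $O(\tau^{-2})$, so the change of the denominator contributes $O(\eta)$ as well. We conclude that $\av N_a=N_a+O(\eta)$ and
\be
\av L_a=\frac\nu2\Big[\mu^2-\Big(f_a-\frac{\mathcal S}{2}\Big)^2\Big]+\frac{\pi^2c_k}{6\tau^2}+\frac{c_k}{24}-h_l+O(\eta).
\ee
Subtracting the case $a=0$ proves Eq.~(\ref{main2}).

\section{Extracting the braiding phase}

The quasihole $a$ is represented by the parafermion field $\Phi^l_l$ times a vertex operator of weight $\nu f_a^2/2$. The fields $\Phi^{l_1}_{l_1}$ and $\Phi^{l_2}_{l_2}$ fuse to $\Phi^l_{l_1+l_2}$, whose weight is $s_l-(l_1+l_2)^2/4k$ modulo 1~\cite{RR,SB}. The monodromy in this channel is therefore
\be
\frac{\phi_{\rm br}^{ab;c}}{2\pi}=\nu f_af_b-\frac{l_1l_2}{2k}+s_l-s_{l_1}-s_{l_2}\pmod 1 .
\label{cft}
\ee
For $p=p_1+p_2-Mj$ one has $f_c=f_a+f_b-j/\nu$. Substitution in Eq.~(\ref{J}) shows that $J_a+J_b-J_c$ equals the right side of Eq.~(\ref{cft}) plus the integer $Mj(j+1)/2+j-j(p_1+p_2)$. Increasing $p$ by $kM+2$ changes $J_c$ by the integer $-kp-l-Mk(k-1)/2$. Any allowed $p\ge0$ thus gives the same phase, and Eq.~(\ref{braid}) follows.

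\section{Explicit bounds for the Moore-Read droplet}

Take $k=2$, $M=p=0$, $l\in\{0,1\}$ and $\mu=u-1/2$, with $u$ a positive integer. Here we do not require $\tau\le1$. The weights are $w(n)=q^{n(n-l)/2}/(q)_n$, and the Gaussians are centered at $N_l=u+(1-l)/2$. Define
\be
X_l=\sum_Nq^{(N-N_l)^2/2}\,Y_N,\qquad \mathcal E[X]=q\,\partial_q\ln X .
\ee
Then $\av{L-\mu N}=-N_l^2/2+\mathcal E[X_l]$, so that
\be
\hat J=\frac38+\mathcal E[X_1]-\mathcal E[X_0].
\ee

Let $X_l^\infty$ be the same sum with $Y_N^\infty$ in place of $Y_N$. Set $F_0=\prod_{j\ge1}(1+q^{j-1/2})$ and $F_1=\prod_{j\ge1}(1+q^j)$. We use Euler's identity
\be
\sum_{n\ge0}\frac{q^{n(n-1)/2}z^n}{(q)_n}=\prod_{j\ge0}(1+zq^j).
\ee
For $l=0$, even and odd $N$ have equal total Gaussian weight, and $\sum_nw(n)=F_0$. For $l=1$, the sums of $w(n)$ over even and over odd $n$ both equal $F_1$. Jacobi's triple product for the Gaussian sums then gives
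\be
X_0^\infty=q^{1/8}F_0F_1^2,\qquad X_1^\infty=F_0^2F_1,\qquad
\frac{X_1^\infty}{X_0^\infty}=\sqrt2\,q^{-1/16}\prod_{j\ \rm odd}\coth\frac{\pi^2j}{\tau},
\ee
where the product runs over positive odd $j$. The last equality is the standard modular transformation of $F_0/F_1$. Without finite-size corrections we would thus have
\be
\hat J^\infty=\frac5{16}-\frac{2\pi^2}{\tau^2}\sum_{j\ \rm odd}\frac{j}{\sinh(2\pi^2j/\tau)} .
\label{Jinf}
\ee

For the finite droplet, we insert Eq.~(\ref{union}) with $K=(N-n)/2$. The factor $q^{N/2}$ shifts the Gaussian by $1/2$, and the factor $q^{-n/2}$ changes $z$ in Euler's identity. The same summations give $0\le X_l^\infty-X_l\le B_l$, coefficient by coefficient, with
\be
B_0=\frac{q^{u/2+9/8}}{1-q}\,X_1^\infty,\qquad
B_1=\frac{q^{u/2+3/8}(1+q^{1/2})}{1-q}\,X_0^\infty .
\ee
All exponents in $B_l$ are at least $(u+1)/2$. If this exceeds $\mathcal E[X_l^\infty]$, removing the missing terms can only lower the mean exponent. Provided also $B_l<X_l^\infty$, we obtain
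\be
0\le\mathcal E[X_l^\infty]-\mathcal E[X_l]\le\frac{B_l\,\mathcal E[B_l]}{X_l^\infty-B_l}.
\label{fs}
\ee

At $\tau=2$, the correction in Eq.~(\ref{Jinf}) is smaller than $5.2\times10^{-4}$ in magnitude. The products give $1.60<X_1^\infty/X_0^\infty<1.61$, $\mathcal E[F_0]<0.23$ and $\mathcal E[F_1]<0.17$, so $\mathcal E[X_l^\infty]<0.7$. For $u=6$ it follows that
\be
B_0/X_0^\infty<5\times10^{-4},\quad \mathcal E[B_0]<5,\qquad
B_1/X_1^\infty<1.2\times10^{-3},\quad \mathcal E[B_1]<4.4 .
\ee
Both corrections (\ref{fs}) lie in $[0,\,5.3\times10^{-3}]$, and they enter $\hat J$ with opposite signs. Hence $|\hat J-5/16|<0.006$.

For $u=10$, the ratios $B_l/X_l^\infty$ are multiplied by $e^{-4}$ and each $\mathcal E[B_l]$ increases by 2. The corrections (\ref{fs}) are then below $1.5\times10^{-4}$. This proves Eq.~(\ref{few}).

\section{More general Hamiltonians}

\subsection{Finite couplings}

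At fixed $N$, let $L_0=N^2/2\nu+O(N)$ be the lowest angular momentum of a zero mode. Let $\Delta>0$ be the smallest nonzero eigenvalue of $W_a$ in the finite-dimensional space $L\le4L_0$. We do not assume that $\Delta$ is uniform in $N$. Suppose that the trap satisfies $\upsilon\le\Delta/2L_0$.

Every joint eigenstate of $W_a$ and $L$ outside the zero modes then has $H/k_{\rm B}T\ge\tau L/2+2\tau L_0$. For $L\le4L_0$ this follows from $W_a\ge\Delta$, and for larger $L$ from the trap energy alone. The number of states at given $L$ is at most the number of partitions of $L$, and $1/(e^{-s})_\infty\le e^{\pi^2/6s}$. These states therefore contribute at most
\be
i!\,(4/\tau)^i\exp\big(2\pi^2/3\tau-2\tau L_0\big)
\ee
to ${\rm Tr}\,L^ie^{-H/k_{\rm B}T}$, while the partition function is at least $e^{-\tau L_0}$.

They change $\av L$ by at most $CN^2\exp(2\pi^2/3\tau-\tau L_0)$. For small $\eta_0$ both $N$ and $\tau N$ are large, so this is at most $CN^2e^{-2\tau N/k}=O(\eta)$. Equations~(\ref{canon}) and (\ref{main1}) thus hold in the full Gibbs state of Eq.~(\ref{H}).

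\subsection{Imperfect degeneracy}

Suppose that a rotationally invariant perturbation acts within the zero modes, with eigenvalues in an interval of width $\varepsilon$. It changes the probability of each value of $L$ by a factor between $e^{-\varepsilon/k_{\rm B}T}$ and $e^{\varepsilon/k_{\rm B}T}$. By the Cauchy-Schwarz inequality, $\av L$ changes by at most $(e^{\varepsilon/k_{\rm B}T}-1)\sqrt{{\rm Var}\,L}$.

\subsection{Other liquids}

Consider any model with at most $b_n$ zero modes at angular momentum $L_0+n$, and exactly $b_n$ for $n\le n_*$. Suppose that $Y^\infty=\sum_nb_nq^n$ has the asymptotics of an edge character of weight $h$ and central charge $c$,
\be
Y^\infty\propto\tau^{\alpha}\exp\Big[\frac{\pi^2c}{6\tau}+\tau\Big(h-\frac c{24}\Big)\Big]\,[1+R(\tau)],
\ee
where $R$ and $R'$ are exponentially small in $1/\tau$. The missing terms sum to at most $e^{-\tau n_*/2}Y^\infty(\tau/2)$. Their relative weight is therefore $O(e^{\pi^2c/6\tau-\tau n_*/2})$, and their derivative is bounded as below Eq.~(\ref{D2}). For $\tau=\theta/\sqrt{n_*}$ with fixed $\theta^2>\pi^2c/3$, we obtain
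\be
\av L=L_0-h+\frac c{24}+\frac{\pi^2c}{6\tau^2}-\frac\alpha\tau+O\big(e^{-\gamma\sqrt{n_*}}\big)
\ee
for some $\gamma>0$. Since $L_0$ is an integer, comparing two sectors with the same $c$ and $\alpha$ gives the difference of their weights modulo 1.

\end{document}
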